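\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\mLT}{m_{\rm LT}}
\newcommand{\mF}{m_{\rm F}}
\newcommand{\step}[1]{\smallskip\noindent{\sc #1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Moderate Deviations and the Overhead of Peeling Decoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Consider an LT code with $k$ source symbols, decoded by peeling. Luby showed in 2002 that an overhead of $O(\sqrt k\log^2(k/\delta))$ received symbols is enough for a failure probability $\delta$. We determine the smallest overhead which any degree distribution can achieve, by treating the decoder as an epidemic which must not die out. It is equivalent to $\kappa\sqrt{2k\log(1/\delta)}+\log k\,\log(1/\delta)$, with an explicit constant $\kappa\approx1.16$, whenever $k\to\infty$ and $\delta\to0$, and to $c(\delta)\sqrt k$ for fixed $\delta$. No fountain code with independent symbols does better under peeling by more than a constant factor. The same method gives LDPC codes of length $n$, with $O(n\log n)$ edges, whose gap to the capacity of the erasure channel under peeling has the optimal order $n^{-1/2}$.

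\section{Introduction}
We study erasure codes which are decoded by peeling, that is by belief propagation. The receiver holds a sparse system of linear equations, finds an equation with a single unknown, solves it, substitutes the result, and starts again. The unknowns which can be solved but have not yet been substituted form the \emph{ripple}. They behave like infectious individuals: each substitution may bring other unknowns into the ripple, and decoding fails exactly when this epidemic stops before reaching everybody.

A large ripple protects against extinction, but an equation which points to an unknown already in the ripple is wasted. Our goal is to find the best compromise, that is the least number of equations, in excess of the number $k$ of unknowns, with which the failure probability can be made at most $\delta$.

For LT codes the question goes back to Luby \cite{Lu}. His bound $O(\sqrt k\log^2(k/\delta))$ is still the one quoted in surveys such as \cite{RQ}, and to our knowledge not even the order of the optimum was known. The failure probability of a given code can be computed recursively, see Karp, Luby and Shokrollahi \cite{KLS} and Maneva and Shokrollahi \cite{MS}, and it has been optimized for small $k$ in \cite{HTV}. Fluid and diffusion limits are due to Darling and Norris \cite{DN}. Shokrollahi \cite{Sh} proposed, on heuristic grounds, a ripple proportional to the square root of the number of remaining unknowns, see also \cite{SPO}. Maatouk and Shokrollahi \cite{MaS} computed the variance of the ripple while a positive fraction of the unknowns remains. They suggested keeping its mean above a multiple of its standard deviation, and left the resulting design problem open.

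Our main result, Theorem \ref{th:MD}, says that the optimal overhead of LT codes is equivalent to
\[
\kappa\sqrt{2k\log(1/\delta)}+\log k\,\log(1/\delta),\qquad
\kappa=\int_0^1\sqrt{x^{-1}-1-\log^2x}\;dx ,
\]
as $k\to\infty$ and $\delta\to0$ at an arbitrary speed. Theorem \ref{th:CLT} gives the equivalent for fixed $\delta$. Theorem \ref{th:all} shows that the same order is necessary for an arbitrary law of the equations. We also find that the choice of the best degree distribution is a convex problem at every finite length.

Theorem \ref{th:LDPC} concerns low density parity check (LDPC) codes on the erasure channel. They approach capacity under peeling \cite{LMSS}, but the $n^{-1/2}$ scaling law of Amraoui et al.\ \cite{AMRU} measures the gap to the threshold of a fixed ensemble, which lies below capacity. For the gap to capacity itself, spatially coupled codes are believed to give about $n^{-1/3}$, while polar codes with large kernels reach $n^{-1/(2+\eta)}$ for each $\eta>0$ in quasi--linear time, see Fazeli et al.\ \cite{FHMV}. We obtain the optimal order $n^{-1/2}$, with $O(n\log n)$ edges.

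The guiding idea comes from Pardoux \cite{Pa}. When the mean number of infectious individuals is small compared with the population, but large compared with its fluctuations, extinction is a moderate deviation. Its cost is found by freezing the coefficients at equilibrium, checking that the error is negligible on the exponential scale, and applying the G\"artner--Ellis theorem. Here the ideal soliton distribution plays the role of the equilibrium, and we minimize the overhead under the constraint that extinction be costly at every stage. The theorems of \cite{Pa} do not apply as they stand, since our rates blow up at the end of the decoding. This is the origin of the second term above.

Section \ref{sec:codes} presents the codes. In section \ref{sec:model} we represent the decoder exactly by means of exponential random variables. Section \ref{sec:MD} contains the moderate deviations estimates and the four theorems, and an Appendix proves an exponential inequality which we need repeatedly. Logarithms are natural. We write $c$ and $C$ for positive constants which need not be the same at each occurrence.

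\section{The three families of codes}\label{sec:codes}
\subsection{Fountain codes}
A fountain code is a probability $\mu$ on the nonempty subsets of $[k]=\{1,\dots,k\}$, $k\ge2$. The receiver gets $n$ independent sets $S_1,\dots,S_n$ of law $\mu$, each with the sum modulo $2$ of the corresponding source symbols. Peeling starts from $A=\emptyset$, and adds $v$ to $A$ whenever $S_i\setminus A=\{v\}$ for some $i$. The final set $\A$ does not depend on the order of the operations. The failure probability $P_f(\mu,n)=\P(\A\ne[k])$ is nonincreasing in $n$, and equals $1$ if $n<k$. For $0<\delta<1$ we define
\[
\mF(k,\delta)=\min\{m\ge0:\ P_f(\mu,k+m)\le\delta\text{ for some }\mu\},\qquad L=\log(1/\delta).
\]
The cost of encoding and decoding is proportional to the number of edges $\sum_i|S_i|$.

\subsection{LT codes}
An LT code is a fountain code with $\mu(S)=\Omega_{|S|}/\binom k{|S|}$, where $\Omega$ is a probability on $[k]$, the degree distribution. We denote by $\mLT(k,\delta)\ge\mF(k,\delta)$ the above minimum restricted to LT codes.

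\subsection{LDPC codes}
A parity check matrix with $n$ columns is a list of subsets of $[n]$, the checks. Its edges are its nonzero entries. The channel erases each position independently with probability $p$, and peeling is applied to the traces of the checks on the erased set. The capacity is $1-p$, so a code with $pn+m$ checks has a gap to capacity of at most $m/n$.

\section{The stochastic model}\label{sec:model}
\subsection{The decoder as an epidemic}
For $A\subset[k]$ and $v\notin A$, let
\[
\Phi(A)=\mu\{S:S\subset A\},\qquad
\lambda_v(A)=\mu\{S:S\setminus A=\{v\}\}=\Phi(A\cup\{v\})-\Phi(A).
\]
The infection pressure $\lambda_v(A)$ is nondecreasing in $A$. Given thresholds $y\in(0,\infty)^k$, start from $A=\emptyset$, add $v$ whenever $y_v\le\lambda_v(A)$, and call $\A(y)$ the final set. Each set $A$ met along the way satisfies
\begin{equation}\label{reach}
\sum_{v\in A}y_v\le\Phi(A).
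\end{equation}
Let $E_1,E_2,\dots$ be independent standard exponential variables. For $n\ge k$ we put
\[
N=n+1,\qquad \Gamma=E_1+\dots+E_N,\qquad Y=(E_1,\dots,E_k)/\Gamma .
\]
The first part of the next statement is a version of Sellke's construction \cite{Se}. The independence on which it rests was used in \cite{DN} and \cite{MS}.

\begin{proposition}\label{pro:sellke}
(i) If the number of received sets is Poisson with mean $\tau$, then $\A$ has the law of $\A(E_1/\tau,\dots,E_k/\tau)$.

(ii) If that number is $n\ge k$, then $\A$ has the law of $\A(Y)$. Moreover there are finite measures $\varrho_A$ on $[0,1]$ such that, for all $\theta>0$,
\begin{equation}\label{law}
\P(\A(Y/\theta)=A)=\int f_\theta(|A|,s)\varrho_A(ds),\quad
f_\theta(j,s)=\frac{n!\,\theta^j}{(n-j)!}(1-\theta s)^{n-j}{\bf1}_{\theta s\le1}.
\end{equation}
\end{proposition}

\begin{proof}
(i) Run the decoder in rounds: $A_0=\emptyset$, and $A_{i+1}$ is obtained from $A_i$ by adding all $v$ such that a received set lies in $\{S:S\setminus A_i=\{v\}\}$. For $v\notin A_i$ these families are disjoint. In each of them, the sets with $S\setminus A_{i-1}=\{v\}$ are known not to have been received, and the others have not been inspected in earlier rounds. Hence, given the past, the elements $v\notin A_i$ are added independently, with probabilities $1-\exp(-\tau[\lambda_v(A_i)-\lambda_v(A_{i-1})])$, where $\lambda_v(A_{-1}):=0$. By lack of memory, the same is true with the thresholds $E_v/\tau$.

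(ii) We have $\A(y)=A$ if and only if $y_v>\lambda_v(A)$ for all $v\notin A$, and $(y_v)_{v\in A}$ lies in the set $R_A$ of vectors for which $A$ can be built from $\emptyset$ by successive allowed additions. By \eqref{reach}, $s=\sum_{v\in A}y_v+\sum_{v\notin A}\lambda_v(A)\le1$ on $R_A$. Let $\varrho_A$ be the image under $s$ of Lebesgue measure on $R_A$ (a unit mass if $A=\emptyset$). The density of $Y$ is $\frac{n!}{(n-k)!}(1-\sum y_v)^{n-k}$ on $\{\sum y_v\le1\}$, and \eqref{law} follows by integrating out the coordinates outside $A$. In the same way (i) gives, with $\P_l$ the law for $l$ received sets,
\[
\sum_{l\ge0}e^{-\tau}\frac{\tau^l}{l!}\P_l(\A=A)=\int\tau^{|A|}e^{-\tau s}\varrho_A(ds).
\]
Multiplying by $e^\tau$ and identifying the coefficients of $\tau^n$, we get $\P_n(\A=A)=\int f_1(|A|,s)\varrho_A(ds)$.
\end{proof}

\subsection{The case of LT codes}
For an LT code, $\lambda_v(A)$ depends only on $u=k-|A|$, and equals
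\[
q_u=\sum_d\Omega_d\binom{k-u}{d-1}\Big/\binom kd,\qquad1\le u\le k .
\]
We call $q$ the profile of the code. We have $\sum_uq_u=\Phi([k])=1$, and the mean degree is $kq_1$. Let $X_u$ be the $u$--th largest of $E_1,\dots,E_k$, and $X_{k+1}=0$. Put $\xi_i=i(X_i-X_{i+1})$ for $i\le k$, and $\xi_i=E_i$ for $i>k$. By R\'enyi's representation of exponential order statistics, the $\xi_i$ are independent standard exponential variables. Proposition \ref{pro:sellke} now reads
\begin{equation}\label{exact}
1-P_f=\P(X_u\le q_u\Gamma\text{ for all }u\le k),\qquad
X_u=\sum_{i=u}^k\frac{\xi_i}i,\quad\Gamma=\sum_{i=1}^N\xi_i .
\end{equation}

\begin{corollary}
For all $n\ge k$, $(1-P_f)^{1/n}$ is a concave function of $\Omega$.
\end{corollary}
\begin{proof}
The vector $\xi/\Gamma$ is uniform on an $n$--dimensional simplex. The event in \eqref{exact} is a nonempty polytope $\Pi(q)$ in that simplex, and $\alpha\Pi(q)+(1-\alpha)\Pi(q')\subset\Pi(\alpha q+(1-\alpha)q')$ for $0\le\alpha\le1$. Since $q$ is linear in $\Omega$, the Brunn--Minkowski inequality gives the result.
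\end{proof}

\subsection{The ideal soliton and its perturbations}
Let $h_u=\E X_u=\sum_{i=u}^k1/i$, so that $\sum_uh_u=k$. In the absence of fluctuations one would take $q=h/k$, which is the profile of Luby's ideal soliton distribution. We need to know which perturbations of it come from a degree distribution. Let $\K$ be the convex cone generated by the sequences $u\mapsto\binom{k-u}j$, $0\le j<k$. The profiles are exactly the elements of $\K$ with sum $1$.

\begin{lemma}\label{le:cone}
(i) The restriction to $[k]$ of a completely monotone function on $(0,\infty)$ belongs to $\K$.

(ii) $h\in\K$. If $Q$ is a polynomial with $Q(1)\ge0$, there is $\eps_0>0$ such that $h+\eps Q(\cdot/k)\in\K$ for all $0\le\eps\le\eps_0$ and $k>\deg Q$.
\end{lemma}
\begin{proof}
(i) By Bernstein's theorem, such a function is a mixture of the functions $e^{-su}=e^{-sk}\sum_j(e^s-1)^j\binom{k-u}j$, $s\ge0$.

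(ii) Let $b_j(u)=\binom{k-u}j/\binom{k-1}j$. Since $\big(j\binom{k-1}j\big)^{-1}=\int_0^1s^{j-1}(1-s)^{k-1-j}ds$,
\[
\frac{b_0(u)}k+\sum_{j=1}^{k-1}\frac{b_j(u)}j
=\frac1k+\int_0^1\frac{(1-s)^{u-1}-(1-s)^{k-1}}s\,ds=h_u .
\]
Newton's formula gives $Q(u/k)=\sum_{j\le\deg Q}d_j\binom{k-u}j$, with $d_0=Q(1)$ and $|d_j|\le k^{-j}\sup_{[0,1]}|Q^{(j)}|$. So the coefficient of $b_0$ in $Q(\cdot/k)$ is nonnegative, and those of $b_1,\dots,b_{\deg Q}$ are bounded uniformly in $k$.
\end{proof}

\section{Moderate deviations}\label{sec:MD}
\subsection{Linearization and a preliminary estimate}
Let $n=k+m$, and write $Nq_u=h_u+g_u$. We define
\[
M_u=X_u-h_u,\qquad W=\Gamma/N-1,\qquad Z_u=M_u-h_uW .
\]
Thus $Z_u$ is $X_u-q_u\Gamma$ with $Nq_u$ frozen at $h_u$, and \eqref{exact} becomes
\begin{equation}\label{lin}
1-P_f=\P\big(Z_u\le g_u(1+W)\text{ for all }u\le k\big),\qquad\sum_ug_u=m+1 .
\end{equation}
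Conversely, let $g$ satisfy $h+g\in\K\setminus\{0\}$ and $\sum_ug_u\le m+1$. The code whose profile is proportional to $h+g$ has $Nq\ge h+g$, so it succeeds with at least the probability written in \eqref{lin}.

We have $Z_u=\sum_{i\le N}(i^{-1}{\bf1}_{u\le i\le k}-h_u/N)(\xi_i-1)$, whence
\begin{equation}\label{var}
\E Z_u^2=\sum_{i=u}^k\frac1{i^2}-\frac{h_u^2}N\le\frac2u .
\end{equation}
If $N/k\to1$ and $\eta>0$, then uniformly in $u\ge\eta k$ the coefficients of $Z_u$ are $O(1/k)$, and $k\E Z_u^2=\sigma^2(u/k)+o(1)$, where
\[
\sigma^2(x)=x^{-1}-1-\log^2x .
\]
Note that $\sigma>0$ on $(0,1)$, because $e^s>1+s^2$ for $s>0$, and that $\kappa=\int_0^1\sigma(x)dx$.

The range $u\le\eta k$ needs a separate estimate. For $t\ge1$ and $\eta,\zeta\in(0,1]$, let
\[
r_u=\frac{60\,e^{-u/(\eta k)}}{\sqrt u}\Big(\sqrt t+\log\Big(1+\frac ku\Big)\Big)
+(1+3\zeta)\frac{t+\log 2k}u .
\]

\begin{proposition}\label{pro:end}
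We have $r\in\K$, $r_1\le C(t+\log k)$ and
\begin{equation}\label{sumr}
\sum_ur_u\le C\eta^{1/3}\sqrt{kt}+(1+3\zeta)(t+\log2k)(1+\log k),
\end{equation}
where $C$ is absolute. If $N\ge16t/\zeta^2$, then
\[
\P\big(Z_u>r_u(1+W)\text{ for some }u\le\eta k\big)\le2e^{-t}/\zeta .
\]
\end{proposition}

Before proving this, we observe that it already improves on Luby's bound. Taking $\eta=\zeta=1$, $t=L+1$, $g=r$ and $m=\lceil\sum_ur_u+16t\rceil$, we obtain the following.

\begin{corollary}\label{cor:upper}
There is an absolute constant $C$ such that, for all $k\ge2$ and $0<\delta<1$,
\[
\mLT(k,\delta)\le C\big(\sqrt{k(L+1)}+(L+1)\log k\big).
\]
\end{corollary}

\begin{proof}[Proof of Proposition \ref{pro:end}]
The function $\log(1+k/u)=\int_0^k(u+s)^{-1}ds$ is completely monotone, and this property is stable under sums and products. So $r\in\K$ by Lemma \ref{le:cone}. The bound on $r_1$ is clear. For \eqref{sumr}, compare the sum with an integral and use $\log(1+1/x)\le6x^{-1/6}$.

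Let $\rho=1+\zeta$. For $l\ge1$, let $w$ be the least integer larger than $k\rho^{-l}$. We apply Proposition \ref{pro:exp} of the Appendix to the partial sums $M_k,M_{k-1},\dots,M_w$, with $V=2/w$, $b=1/w$ and $s=t+l\log\rho$. If $k\rho^{-l}<u\le k\rho^{1-l}$, then $1/w\le\rho/u$ and $s\le t_u:=t+\log(2k/u)$. Summing over $l$, we see that outside an event of probability at most $e^{-t}/\zeta$,
\[
M_u\le2\sqrt{2t_u/u}+\rho t_u/u\quad\text{for all }u\le k .
\]
By the same Proposition, $W\ge-2\sqrt{t/N}\ge-\zeta/2$ outside an event of probability at most $e^{-t}$. Now $h_u\le1+\log(k/u)\le2\sqrt{k/u}$ and $\sqrt{t_u}\le2\sqrt t+\log(1+k/u)$. So outside both events
\[
Z_u\le\frac{10}{\sqrt u}\Big(\sqrt t+\log\Big(1+\frac ku\Big)\Big)+(1+\zeta)\frac{t+\log2k}u .
\]
For $u\le\eta k$ this is at most $(1-\zeta/2)r_u\le(1+W)r_u$.
\end{proof}

\subsection{The limiting logarithmic moment generating function of $Z_u$}
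In this subsection $k\to\infty$, $N/k\to1$, $t\to\infty$ and $t/k\to0$. We look at deviations of size $\eps=\sqrt{2t/k}$, which lies between $k^{-1/2}$ and $1$.

\begin{lemma}\label{le:GE}
If $u/k\to x\in(0,1)$, then for all $\alpha\in\R$ and $a>0$,
\[
\frac1t\log\E\exp\Big(\frac{\alpha tZ_u}\eps\Big)\to\frac{\alpha^2\sigma^2(x)}4,\qquad
\frac1t\log\P(Z_u>a\eps)\to-\frac{a^2}{\sigma^2(x)} .
\]
\end{lemma}
\begin{proof}
Apply \eqref{mgf} with $\theta=\alpha t/\eps$ and $b=O(1/k)$, so that $b|\theta|=O(\eps)\to0$. This gives the first limit. It is finite and differentiable in $\alpha$, so by the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, $Z_u/\eps$ satisfies a large deviations principle with speed $t$ and rate function $a\mapsto a^2/\sigma^2(x)$.
\end{proof}

The corresponding upper bound holds for all $u\ge\eta k$ simultaneously.

\begin{proposition}\label{pro:bulk}
For each $\eta\in(0,1)$ there is $J=J(\eta)$ such that, for $k$ large,
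\[
\P\big(Z_u>\eps(\sigma(u/k)+\eta)(1+W)\text{ for some }u\ge\eta k\big)\le Je^{-t}.
\]
\end{proposition}
\begin{proof}
Let $0<\gamma<1/2$, and split the integers of $[\eta k,k]$ into at most $2/\gamma$ intervals of length at most $\gamma k$. If $u$ lies in the interval which starts at $w$, then
\[
Z_u=Z_w-\sum_{i=w}^{u-1}\frac{\xi_i-1}i+(h_w-h_u)W,\qquad0\le h_w-h_u\le\gamma/\eta .
\]
We apply Proposition \ref{pro:exp} with $s=t$ to each $Z_w$, to each family of partial sums in the middle (for which $V=\gamma/(\eta^2k)$), and to $\pm W$. In all cases $bt=O(t/k)=o(\eps)$. Hence, outside an event of probability at most $(4/\gamma+2)e^{-t}$, we have $|W|\le\eps(1+o(1))$ and
\[
Z_u\le\eps\big(\sigma(w/k)+\sqrt\gamma/\eta+\gamma/\eta+o(1)\big)\quad\text{for all }u\ge\eta k .
\]
As $\sigma$ is uniformly continuous on $[\eta,1]$, we can choose $\gamma=\gamma(\eta)$ so that this is at most $\eps(\sigma(u/k)+\eta/2)$ for $k$ large. The result follows since $\eps\to0$.
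\end{proof}

\subsection{Extinction of the ripple and the overhead of LT codes}
We are ready for the main theorem.

\begin{theorem}\label{th:MD}
Let $k\to\infty$ and $\delta=\delta_k\to0$. Then
\[
\mLT(k,\delta)=(1+o(1))\big(\kappa\sqrt{2kL}+L\log k\big).
\]
This asymptotic overhead is attained by LT codes whose mean number of edges is $O(k\log(k/\delta))$.
\end{theorem}

The lower bound uses two constraints which hold for every $k$.

\begin{lemma}\label{le:nec}
Suppose that $P_f(\mu,n)\le\delta$, and let $\beta=1-e^{-L/n}$.

(i) For each $A\ne[k]$, $\sum_{v\notin A}\lambda_v(A)\ge\beta$.

(ii) If $\mu$ is an LT code, then $g_u\ge-\sqrt{2/((1-\delta)u)}$ for all $u$.
\end{lemma}
\begin{proof}
(i) If no received set has exactly one element outside $A$, then $\A\subset A$. Hence $(1-\sum_{v\notin A}\lambda_v(A))^n\le\delta$.

(ii) The variable $Z_u/(1+W)=NX_u/\Gamma-h_u$ is independent of $\Gamma$, and $\E(1+W)^2\ge1$. By \eqref{var} its second moment is therefore at most $2/u$. By \eqref{lin} it is at most $g_u$ with probability at least $1-\delta$. If $g_u<0$, this forces $(1-\delta)g_u^2\le2/u$.
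\end{proof}

\begin{proof}[Proof of Theorem \ref{th:MD}]
Let $\Delta=\kappa\sqrt{2kL}+L\log k$, and note that $\sqrt k=o(\Delta)$. By passing to subsequences, we may assume that we are in one of two cases:
\begin{itemize}
\item[(a)] $L=O(k/\log^2k)$, and then $\Delta=o(k)$;
\item[(b)] $L\log^2k/k\to\infty$, and then $\Delta\sim L\log k$.
\end{itemize}

\step{Step 1: upper bound}
In case (a), fix $\eta=\zeta\in(0,1)$. Choose a polynomial $Q\ge0$ on $[0,1]$ such that $Q\ge\sigma+\eta$ on $[\eta,1]$ and $\int_0^1Q\le\kappa+2\eta$. Let
\[
t=L+\log(J(\eta)+2/\eta),\qquad g_u=\eps Q(u/k)+r_u,\qquad m=\Big\lceil\sum_ug_u\Big\rceil,
\]
with $\eps=\sqrt{2t/k}$. For $k$ large, $h+g\in\K$ by Lemma \ref{le:cone}, and $m\le(1+C\eta^{1/3})\Delta$ by \eqref{sumr}, since $t\sim L$. In particular $N/k\to1$. Both terms of $g_u$ are nonnegative, so Propositions \ref{pro:end} and \ref{pro:bulk} give $P_f\le(J+2/\eta)e^{-t}=\delta$. Finally we let $\eta\to0$.

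In case (b), take $\eta=1$, $\zeta$ small, $t=L+\log(2/\zeta)$, $g=r$ and $m=\lceil\sum_ur_u\rceil$. For $k$ large, $N\ge t\log k\ge16t/\zeta^2$. Proposition \ref{pro:end} gives $P_f\le\delta$ and $m\le(1+3\zeta+o(1))\Delta$, and we let $\zeta\to0$.

In both cases the mean number of edges is $nkq_1\le2k(h_1+g_1)\le Ck\log(k/\delta)$.

\step{Step 2: the cost of the last symbols}
From now on $m=\mLT(k,\delta)$, and $g$ comes from a code with $P_f\le\delta$. By Lemma \ref{le:nec} (i), $q_u\ge\beta/u$. Summing over $u$ yields $\beta\le1/\log k$. Hence $L/n\to0$ and $N\beta\ge(1-o(1))L$. Let $u_0=\lfloor k/\log^4k\rfloor$. If $L\ge k/\log^3k$, then
\begin{equation}\label{low1}
\sum_{u\le u_0}g_u\ge N\beta\log u_0-u_0h_1\ge(1-o(1))L\log k .
\end{equation}

\step{Step 3: the cost of the other symbols}
Consider case (a), where $N/k\to1$ by Step 1. Take now $t=L$ and $\eps=\sqrt{2L/k}$. We claim that for each $\eta\in(0,1/2)$,
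\begin{equation}\label{low2}
\liminf_{k\to\infty}\ \min_{\eta k\le u\le(1-\eta)k}\big(g_u/\eps-\sigma(u/k)\big)\ge0 .
\end{equation}
Otherwise, along a subsequence, $u/k\to x\in(0,1)$ and $g_u\le a\eps$ for some $0<a<\sigma(x)$. Choose $a<a'<\sigma(x)$. By \eqref{lin}, Lemma \ref{le:GE} and Proposition \ref{pro:exp},
\[
e^{-L}\ge\P(Z_u>a'\eps)-\P(1+W>a'/a)\ge e^{-(a'^2/\sigma^2(x)+o(1))L}-e^{-ck}.
\]
This is impossible, because $L\to\infty$ and $L=o(k)$.

\step{Step 4: conclusion}
In the sum $m+1=\sum_ug_u$, we use \eqref{low2} in case (a), and \eqref{low1} when $L\ge k/\log^3k$. The two ranges of $u$ are disjoint for $k$ large. By Lemma \ref{le:nec} (ii), the remaining terms add up to at least $-C\sqrt k$. When one of the two estimates is not available, the corresponding term of $\Delta$ is $o(\Delta)$. Letting $\eta\to0$, we get $m\ge(1-o(1))\Delta$.
\end{proof}

\subsection{The central limit regime}
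Let $B$ be a standard Brownian motion, and
\[
G(x)=\int_x^1\frac{dB(y)}y+B(1)\log x,\qquad0<x\le1 .
\]
Up to the factor $x$, this is the process which appears in goodness of fit tests for the exponential law, see Durbin \cite{Du}. It satisfies $G(1)=0$ and $\int_0^1G=0$ a.s. If $N/k\to1$, then $W\to0$ in probability, and Donsker's theorem and a summation by parts show that for each $\eta>0$,
\begin{equation}\label{donsker}
\sqrt k\,Z_{\lceil k\cdot\rceil}/(1+W)\Rightarrow G\quad\text{for the uniform norm on }[\eta,1].
\end{equation}
Call $f:(0,1]\to(-\infty,\infty]$ a $\delta$--barrier if it is Borel, integrable, and $\P(G\le f\text{ on }(0,1])\ge1-\delta$. We define
\[
c(\delta)=\inf\Big\{\int_0^1f:\ f\text{ is a $\delta$--barrier}\Big\}\ge0 .
\]

\begin{theorem}\label{th:CLT}
For each fixed $\delta\in(0,1)$, $\mLT(k,\delta)/\sqrt k\to c(\delta)\in(0,\infty)$.
\end{theorem}
\begin{proof}
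\step{Step 1: lower bound}
Take optimal codes along a subsequence on which $\mLT/\sqrt k$ tends to its lower limit $\ell$, which is finite by Corollary \ref{cor:upper}. The functions $f_k(x)=\sqrt k\,g_{\lceil kx\rceil}$ satisfy $\int_0^1f_k\to\ell$, and $f_k(x)\ge-Cx^{-1/2}$ by Lemma \ref{le:nec}. We use the compactness theorem for epi--convergence \cite[Proposition 8.1 and Theorem 8.5]{DM}. It provides a further subsequence and a lower semicontinuous $f$ such that, for every $x$, $f(x)\le\liminf f_k(x_k)$ whenever $x_k\to x$, and $f_k(x_k)\to f(x)$ for at least one such sequence. We have $f(x)\ge-Cx^{-1/2}$, and $\int_0^1f\le\ell$ by Fatou's lemma.

Let $(x^i,f(x^i))_{i\ge1}$ be dense in the graph of $f$ over $\{f<\infty\}$, and choose $x^i_k\to x^i$ with $f_k(x_k^i)\to f(x^i)$. By \eqref{lin}, \eqref{donsker} and the Portmanteau theorem, $\P(G(x^i)\le f(x^i)\text{ for }i\le j)\ge1-\delta$ for each $j$. As $G$ is continuous, $f$ is a $\delta$--barrier. So $c(\delta)\le\ell<\infty$.

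\step{Step 2: upper bound}
Let $0<\delta'<\delta$ and $\chi=(\delta-\delta')/3$. Take a $\delta'$--barrier $f$, and $t\ge1$ such that $2e^{-t}\le\chi$. Fix $\eta\in(0,1)$ and $\zeta=1$. There is a compact set $\mathcal H\subset C([\eta,1])$ of functions bounded above by $f$, such that $\P(G\in\mathcal H)\ge1-\delta'-\chi$. Its upper envelope $\tilde f\le f$ is continuous, by equicontinuity, and $\tilde f(1)\ge0$. Choose a polynomial $Q$ with $Q\ge0$ on $[0,\eta]$, $Q\ge\tilde f+\eta$ on $[\eta,1]$ and $\int_0^1Q\le\int_\eta^1f+2\eta$.

Let $g_u=Q(u/k)/\sqrt k+r_u$ and $m=\lceil(\sum_ug_u)^+\rceil$. For $k$ large, $h+g\in\K$. By Proposition \ref{pro:end} for $u\le\eta k$, and \eqref{donsker} for $u\ge\eta k$, we have $\limsup P_f\le\delta'+2\chi<\delta$. Consequently
\[
\limsup_k\frac{\mLT(k,\delta)}{\sqrt k}\le\Big(\int_\eta^1f+2\eta+C\sqrt t\,\eta^{1/3}\Big)^+ .
\]
Letting $\eta\to0$ and optimizing over $f$, we see that the left side is at most $c(\delta')$.

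Gaussian measures are log--concave \cite{Bo}: for closed convex sets, the measure of $\alpha F+(1-\alpha)F'$ is at least the corresponding geometric mean of the measures of $F$ and $F'$. Hence the finite function $s\mapsto c(1-e^{-s})$ is convex on $(0,\infty)$, thus continuous, and we may let $\delta'\to\delta$. The positivity of $c(\delta)$ follows from Theorem \ref{th:all} below.
\end{proof}

\subsection{Arbitrary fountain codes}
One might hope to reduce the overhead by giving up the symmetry between source symbols, for instance through weights or spatial coupling. At most a constant factor can be gained.

\begin{theorem}\label{th:all}
For each $\delta_0\in(0,1)$ there are $c>0$ and $k_0$ such that, for all $k\ge k_0$ and $0<\delta\le\delta_0$,
\[
\mF(k,\delta)\ge c\big(\sqrt{kL}+L\log k\big).
\]
\end{theorem}

We shall show that, if the overhead is small, a slight increase of all thresholds stops the epidemic at an early stage. Formula \eqref{law} then implies that such an early stop was not too unlikely before the increase.

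\begin{proof}
Let $P_f(\mu,k+m)\le\delta$. Since $P_f$ is monotone, and the announced bound is at least of order $\sqrt k$, we may assume that $m\ge k^{1/4}$. Then, with probability $1-o(1)$ uniformly in $m$,
\begin{equation}\label{good}
\sum_{i=k+1}^NE_i\le2m,\quad\Gamma\ge\frac N2,\quad\max_{v\le k}E_v\le2\log k,\quad
\min_{|A|>k/4}\sum_{v\in A}E_v\ge\frac k{64}.
\end{equation}
The last inequality holds as soon as at most $k/8$ of $E_1,\dots,E_k$ are below $1/8$, and $1-e^{-1/8}<1/8$.

\step{Step 1: raising the thresholds}
Suppose that $m\le k/2000$, and let $\gamma=130m/k<1/8$. If $\A(y)=[k]$, then for every $A$,
\[
1-\Phi(A)\ge\sum_{v\notin A}y_v .
\]
Indeed, if we add to $A$ the missing elements in the order of their recovery, each $v$ increases $\Phi$ by at least $y_v$. Take $A=\A(y/(1-\gamma))$. By \eqref{reach}, $\Phi(A)\ge(1+\gamma)\sum_{v\in A}y_v$, and so $\gamma\sum_{v\in A}y_v\le1-\sum_{v\le k}y_v$. For $y=Y$, on the event \eqref{good}, this gives $\sum_{v\in A}E_v\le k/65$, whence $|A|\le k/4$. Since moreover $\A(Y/(1-\gamma))\subset\A(Y)$ always,
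\begin{equation}\label{jump}
\P\big(|\A(Y/(1-\gamma))|\le k/4\big)\ge\P\big(|\A(Y)|\le k/4\big)+1-\delta-o(1).
\end{equation}

\step{Step 2: change of measure}
For $3/4\le\theta\le5/4$, let
\[
F(\theta)=\sum_{|A|\le k/4}\int_{[0,2/3]}f_\theta(|A|,s)\varrho_A(ds).
\]
If $s>2/3$, then $\theta s>1/2$ and $(1-\theta s)^+\le\frac23(1-\theta s/2)$. For $j\le k/4$ this gives $f_\theta(j,s)\le3^j(2/3)^nf_{\theta/2}(j,s)\le0.9^nf_{\theta/2}(j,s)$. By \eqref{law},
\[
F(\theta)\le\P(|\A(Y/\theta)|\le k/4)\le F(\theta)+0.9^n .
\]
In particular $0\le F\le1$, $F(1)\le\delta$, and by \eqref{jump}, for $k$ large,
\begin{equation}\label{jumpF}
F(1-\gamma)\ge F(1)+c_0,\qquad c_0=(1-\delta_0)/2 .
\end{equation}
For $s\le2/3$ we have
\begin{equation}\label{semi}
\partial_\theta^2\log f_\theta(j,s)=-\frac j{\theta^2}-\frac{(n-j)s^2}{(1-\theta s)^2}\ge-16n .
\end{equation}
This has two consequences. First, $f_{1-\gamma}^2\le e^{16n\gamma^2}f_1f_{1-2\gamma}$, and the Cauchy--Schwarz inequality yields
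\[
c_0^2\le F(1-\gamma)^2\le e^{16n\gamma^2}F(1)F(1-2\gamma)\le e^{16n\gamma^2-L}.
\]
Second, $\partial_\theta^2f_\theta\ge-16nf_\theta$, so that $F''\ge-16n$. For $7/8\le\theta\le1$, Taylor's formula then gives $1\ge F(\theta-n^{-1/2})\ge-n^{-1/2}F'(\theta)-8$. So $-F'\le9\sqrt n$ on that interval, and \eqref{jumpF} implies $9\gamma\sqrt n\ge c_0$.

Using the first consequence if $L\ge4\log(1/c_0)$, and the second otherwise, we get $n\gamma^2\ge cL$. As $n\le2k$, we have proved that in any case
\begin{equation}\label{allsqrt}
m\ge c\min(k,\sqrt{kL}).
\end{equation}

\step{Step 3: very small $\delta$}
If $L\le k/\log^2k$, then $L\log k\le\sqrt{kL}\le k$, and \eqref{allsqrt} is the result. Otherwise it is enough to show that $m\ge cL\log k$. By Lemma \ref{le:nec} (i), when $u$ elements lie outside $A$, one of them has $\lambda_v(A)\ge\beta/u$. Adding it to $A$ and iterating, we obtain
\[
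1-\Phi(A)\ge\beta\log(u+1).
\]
The choice $A=\emptyset$ shows that $\beta\le1/\log k$, hence $\beta\ge L/(2n)$ for $k$ large. With positive probability, $\A(Y)=[k]$ and \eqref{good} holds. On that event let $A$ consist of the first $k-u$ recovered elements, with $u=\lfloor\sqrt k\rfloor$. By \eqref{reach},
\[
\frac{L\log k}{4n}\le1-\Phi(A)\le1-\sum_{v\in A}Y_v\le\frac{4(m+\sqrt k\log k)}N .
\]
So $m\ge(L/16-\sqrt k)\log k$, which completes the proof since $L>k/\log^2k$.
\end{proof}

\subsection{LDPC codes and the gap to capacity}
Peeling fails when there are more erasures than checks. For fixed $p$ and $\delta<1/2$, at least $pn+c\sqrt n$ checks are therefore necessary. This order can be reached.

\begin{theorem}\label{th:LDPC}
There is an absolute constant $C$ with the following property. For all $n\ge2$, $0<p<1$ and $0<\delta\le1/2$, there is a parity check matrix with $n$ columns, at most
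\[
pn+C\big(\sqrt{nL}+L\log n\big)
\]
checks and at most $Cn\log n\log(n/\delta)$ edges, for which peeling fails with probability at most $\delta$. If $\delta\ge1/n$, the number of edges can be reduced to $Cn\log n$.
\end{theorem}

For fixed $\delta$ the number of edges per column is of the order of $\log(1/\text{gap})$, the order which Sason and Urbanke \cite{SU} proved necessary at a fixed gap.

We cannot draw the checks from a soliton distribution, since the erased set is not known in advance. We use instead a bipartite version of the weighted random graph of Norros and Reittu \cite{NR}, whose form is preserved by erasures. The matching of the two degree distributions which is needed to reach capacity, see \cite{LMSS}, comes from the fact that the decreasing function
\[
\varphi(x)=-\log(1-e^{-x})=\sum_{j\ge1}e^{-jx}/j,\qquad x>0,
\]
is its own inverse.

\begin{proof}
The identity matrix will do if $n$ is bounded or $L>n$. So we assume that $n$ is large and $L\le n$, and we put $t=L+4$.

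\step{Step 1: the ensemble}
Let $D=\sum_{i\le n}i^{-2}$, and define $R$ by $RD=pn+7\sqrt{nt}$. Then $\sqrt n\le R\le15n$. For the integers $0\le l\le2\log_2n$, let
\[
y_l=2^l,\qquad s_l=t+|\log(y_l/R)|,\qquad
\theta_l=\frac{2s_l}{y_l}+\sqrt{\frac{s_l}{R(e^{y_l/(2R)}-1)}} .
\]
Since $s_l\le C(t+\log n)$, and the $y_l/R$ form a geometric sequence,
\begin{equation}\label{theta}
\theta_l\le\frac{2s_l}{y_l}+\sqrt{\frac{2s_l}{y_l}},\qquad
\sum_l\theta_ly_l\le C(t+\log n)\log n+C\sqrt{Rt}.
\end{equation}
Let $\nu=\nu_1+\nu_2$, where $\nu_1$ has mass $R/j^2$ at $j/R$ for $1\le j\le\lceil R\rceil$, and $\nu_2$ has mass $4e^2\theta_ly_l$ at $1/y_l$ for each $l$.

Give the columns independent weights $w_v$, with $\P(w_v=i)=1/(Di^2)$ for $1\le i\le n$. The checks are indexed by the points $a$, counted with multiplicity, of a Poisson process of intensity $\nu$. The check $a$ contains each $v$ independently with probability $1-e^{-aw_v}$. The number of checks is Poisson, and by \eqref{theta} its mean is at most
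\[
RD+R/n+C\sum_l\theta_ly_l\le pn+C(\sqrt{nL}+L\log n).
\]
Let $\Psi(y)=\int ae^{-ay}\nu(da)$. By \eqref{theta}, $\Psi(0)\le C(t+\log n)$. The mean number of edges is thus at most $n\E[w_1]\Psi(0)\le Cn\log n\log(n/\delta)$. Finally $\sum_{j>R}e^{-jy/R}/j\le1/y\le\theta_l$ for $y\ge y_l$, so that
\begin{equation}\label{Psi}
\Psi(y)\ge\varphi(y/R)+3\theta_l\quad\text{for }y_l\le y<2y_l .
\end{equation}

\step{Step 2: the failure probability}
Given the weights and the erased set, the nonempty traces of the checks form a fountain code with a Poisson number of received sets, to which Proposition \ref{pro:sellke} (i) applies. When the unrecovered positions have total weight $y$, the pressure on one of them is
\[
\tau\lambda_v=\int(1-e^{-aw_v})e^{-a(y-w_v)}\nu(da)\ge w_v\Psi(y).
\]
Let $H(\psi)$ be the total weight of the erased $v$ with $E_v/w_v>\psi$. By \eqref{Psi}, failure of the threshold dynamics implies that
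\begin{equation}\label{stuck}
H\big(\varphi(y/R)+2\theta_l\big)\ge y\quad\text{for some $l$ and some }y\in[y_l,2y_l).
\end{equation}
The number of erasures exceeds $pn+\sqrt{nt}$ with probability at most $e^{-t}$, and a Poisson variable of mean $RD$ falls below that value with probability at most $e^{-t}$. At the cost of $2e^{-t}$, we may therefore bound $H$ by the same sum over a Poisson number, of mean $RD$, of independent pairs $(w_v,E_v)$. The process $H$ then has independent increments, and for $0<\theta<\psi$,
\[
\log\E e^{\theta H(\psi)}=R\sum_{i\le n}i^{-2}e^{-i\psi}(e^{i\theta}-1)\le R\theta\varphi(\psi-\theta).
\]
We apply Doob's inequality to $e^{\theta_lH(\psi)}/\E e^{\theta_lH(\psi)}$, which is a martingale as $\psi$ decreases. Outside an event of probability at most $\sum_le^{-s_l}\le4e^{-t}$,
\begin{equation}\label{Hbound}
H(\psi)<R\varphi(\psi-\theta_l)+s_l/\theta_l\quad\text{for all $l$ and all }\psi>\theta_l .
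\end{equation}
Now $s_l/\theta_l\le y_l/2$ and $|\varphi'(x)|=1/(e^x-1)$. So for $y\ge y_l$,
\[
\varphi\Big(\frac{y-s_l/\theta_l}R\Big)\le\varphi(y/R)+\frac{s_l}{\theta_lR(e^{y_l/(2R)}-1)}\le\varphi(y/R)+\theta_l .
\]
Applying $\varphi$, we get $R\varphi(\varphi(y/R)+\theta_l)+s_l/\theta_l\le y$. Hence \eqref{Hbound} excludes \eqref{stuck}, and the failure probability, averaged over the ensemble, is at most $6e^{-t}$.

\step{Step 3: removing useless edges}
In this step $\delta\ge1/n$, so that $\Psi(0)\le C\log n$. For $1\le w\le n$, let
\[
z_w=R\varphi\Big(\frac{4\log n}w\Big)\le n^2,\qquad a_w=\frac{4\log n}{z_w},\qquad
\Psi_w(y)=\int_{a\le a_w}ae^{-ay}\nu(da).
\]
Delete all edges between a column of weight $w$ and a check $a>a_w$. The pressure on such a column is now at least $w\Psi_w(y)$. If $y\ge z_w$ and $y_l\le y<2y_l$, then by \eqref{Psi}
\[
\Psi_w(y)\ge\Psi(y)-n^{-4}\Psi(0)\ge\varphi(y/R)+2\theta_l .
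\]
If $1\le y<z_w$, it follows that $w\Psi_w(y)\ge w\Psi_w(z_w)\ge w\varphi(z_w/R)=4\log n$. All the $E_v$ are below $4\log n$, except with probability at most $n^{-3}\le e^{-t}$. Outside that event, failure still implies \eqref{stuck}. The average failure probability is thus at most $7e^{-t}$.

The mean number of edges is now at most $n\sum_{w\le n}\Psi_w(0)/w$. The contribution of $\nu_1$ to $\Psi_w(0)$ is at most $1+\log^+(Ra_w)$. Since $\varphi(x)\ge\max(e^{-x},\log(1/x))$,
\[
\log^+(Ra_w)\le
\begin{cases}
\log(4\log n)+4(\log n)/w,&w\le\log^4n,\\
\log(8\log n/\log w),&w>\log^4n .
\end{cases}
\]
The contribution of $\nu_2$ is at most $C\log n$ for $w<16$. For $w\ge16$ we have $z_w\ge n^{1/4}$, so only the $y_l\ge n^{1/4}/(4\log n)$ contribute, and by \eqref{theta} they give at most $C$. Altogether $\sum_{w\le n}\Psi_w(0)/w\le C\log n$.

\step{Step 4: choice of a matrix}
In either ensemble, each of the following events has probability at most $1/4$: the failure probability of the matrix exceeds $28e^{-t}$; the number of edges exceeds four times its mean; the number of checks exceeds its mean by more than two standard deviations. Since $28e^{-t}\le\delta$, a matrix which avoids the three events has the required properties.
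\end{proof}

\subsection{Comparison between the three regimes}
Let $P^*(k,m)$ be the least failure probability of an LT code with overhead $m$. Central limit fluctuations govern $P^*$ when $m$ is of order $\sqrt k$, through the function $c(\delta)$. Since $\delta_k$ may tend to $0$ arbitrarily slowly in Theorem \ref{th:MD}, a diagonal argument shows that $c(\delta)\sim\kappa\sqrt{2\log(1/\delta)}$ as $\delta\to0$. For larger $m$, inverting Theorem \ref{th:MD} gives
\[
-\log P^*(k,m)\sim
\begin{cases}
m^2/(2\kappa^2k),&\sqrt k\ll m\ll k/\log k,\\
m/\log k,&m\gg k/\log k .
\end{cases}
\]
As for the epidemics of \cite{Pa}, the moderate deviations extend the Gaussian tail. But here they stop at $k/\log k$, before the scale of large deviations. By Theorem \ref{th:all}, with an overhead proportional to $k$, no fountain code has an exponentially small failure probability under peeling.

One can read the constant $\kappa$ as follows. When $u=xk$ symbols remain, the mean size of the ripple is about $ug_u$. In the moderate regime the optimal codes therefore keep it near $\sqrt{2Lu(1-x-x\log^2x)}$, which for small $x$ is the square root rule of \cite{Sh}. The value $\kappa\approx1.16$ comes from numerical integration.

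We have identified the exact constants for LT codes only, and we do not know whether $\mF/\mLT\to1$. Our lower bounds do not concern codes with a precode, nor decoders which resort to Gaussian elimination.

\section{Appendix}
We prove here the maximal form of Bernstein's inequality which was used above. The argument is classical, see \cite[Section 2.4]{BLM}.

\begin{proposition}\label{pro:exp}
Let $\xi_1,\dots,\xi_N$ be independent standard exponential variables, and $T_j=\sum_{i\le j}a_i(\xi_i-1)$, where $|a_i|\le b$ and $\sum_ia_i^2\le V$. For $b|\theta|<1$,
\begin{equation}\label{mgf}
\Big|\log\E e^{\theta T_N}-\frac{\theta^2}2\sum_ia_i^2\Big|\le\frac{\theta^2V}2\,\frac{b|\theta|}{1-b|\theta|},
\end{equation}
and for all $s>0$, $\P\big(\max_jT_j>\sqrt{2Vs}+bs\big)\le e^{-s}$.
\end{proposition}
\begin{proof}
We have $\log\E e^{\theta T_N}=\sum_i\sum_{l\ge2}(\theta a_i)^l/l$, and \eqref{mgf} follows by bounding the terms $l\ge3$ by a geometric series. Let $z=\sqrt{2s/V}$ and $\theta=z/(1+bz)$. Then
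\[
\log\E e^{\theta T_N}\le\frac{\theta^2V}{2(1-b\theta)}=\frac s{1+bz}=\theta\big(\sqrt{2Vs}+bs\big)-s .
\]
It remains to apply Doob's inequality to the submartingale $e^{\theta T_j}$.
\end{proof}

\end{document}
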